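\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\sub}[1]{\medskip\noindent\textbf{#1}\hspace*{0.5em}}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Idem}{\mathcal P}
\newcommand{\Left}{\mathcal L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Kuiper's theorem for bounded holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

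\begin{abstract}
\noindent
We show that the group of invertible elements of $H^\infty(\DD,\B(H))$, the algebra of bounded holomorphic functions on the disc with values in the operators on an infinite-dimensional Hilbert space, is contractible in the norm topology. The known Oka principle for bounded functions, due to A.~Brudnyi, requires the range of a function to be relatively compact. We make no assumption on the range. More generally, for a finite Riemann surface $\Omega$ and a von Neumann algebra $M$, the invertible group of $H^\infty(\Omega,M)$ is contractible if $M$ is properly infinite, and has uncountably many components otherwise.

In the properly infinite case we also prove that every invertible function is a product of six exponentials, and obtain an operator-valued version of Treil's theorem on interpolation by invertible functions. The main tool is an operator-valued holomorphic partition of unity with absolute bounds.
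\end{abstract}

\section{Introduction}

Let $H$ be a separable infinite-dimensional complex Hilbert space, $\B(H)$ the algebra of bounded operators on $H$, and $\DD$ the open unit disc. For a Riemann surface $\Omega$ and a Banach space $X$, we write $H^\infty(\Omega,X)$ for the space of bounded holomorphic maps $\Omega\to X$ with the supremum norm. The group of invertible elements of a unital Banach algebra $\A$ is denoted by $\GL(\A)$ and always carries the norm topology.

\sub{The Oka principle with bounds.}
By Kuiper's theorem \cite{Kui}, the group $\GL(\B(H))$ is contractible. Hence there is no topological obstruction to deforming a holomorphic family of invertible operators $T(z)$, $z\in\DD$, to the identity. If only locally uniform continuity is required, then $T(tz)$, $0\le t\le1$, already deforms it to a constant. On general Stein spaces such deformations are provided by Bungart's version of the Oka principle \cite{Bun}.

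The problem is different for $H^\infty(\DD,\B(H))$, which is the commutant of the unilateral shift of infinite multiplicity. The path $t\mapsto T(tz)$ is usually discontinuous in the supremum norm, and new obstructions can appear. For example, the scalar function $(1-z)^{i}$ is bounded together with its inverse, but its argument is unbounded. It therefore cannot be joined to $1$ in $\GL(H^\infty(\DD,\C))$.

Brudnyi \cite{Br13,Br17} developed an Oka principle on the maximal ideal space of $H^\infty$. It applies to the functions which extend continuously to that space, that is, to functions with \emph{relatively compact range}. This is a serious restriction. For instance, the operator corona theorem holds for such functions \cite{Br13} and fails for general bounded ones \cite{Tr89}. To the best of our knowledge, it was not known whether the invertible group of the whole algebra $H^\infty(\DD,\B(H))$ is even connected. Our first theorem determines its homotopy type.

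\begin{Thm}\label{Thm:BH}
The group $\GL(H^\infty(\DD,\B(H)))$ is contractible.
\end{Thm}

The $K$-theory of this algebra vanishes by the Eilenberg swindle, but that alone does not give connectedness. Indeed, Ravnanger, R{\o}rdam and Toyota \cite{RRT} recently showed that a properly infinite $C^*$-algebra with trivial $K_1$ can have a disconnected unitary group. Among non-self-adjoint algebras, the closest analogue of Theorem \ref{Thm:BH} that we know in the literature is the theorem of Davidson and Orr \cite{DO}: the invertible group of a nest algebra of infinite multiplicity is connected.

\sub{Von Neumann algebras and Riemann surfaces.}
By a \emph{finite Riemann surface} we mean a relatively compact domain with smooth boundary in a non-compact Riemann surface. A von Neumann algebra is \emph{properly infinite} if it has no non-zero finite central summand. Examples are $\B(H)$ and all factors of types $\mathrm{II}_\infty$ and $\mathrm{III}$. Theorem \ref{Thm:BH} is a special case of the following dichotomy.

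\begin{Thm}\label{Thm:M}
Let $\Omega$ be a finite Riemann surface and $M$ a non-zero von Neumann algebra. If $M$ is properly infinite, then $\GL(H^\infty(\Omega,M))$ is contractible. Otherwise this group has uncountably many connected components.
\end{Thm}

\sub{Small corners.}
Proofs of Kuiper type theorems usually start by finding a large off-diagonal block in which the given operators are small; see Mityagin \cite{Mit} and Cuntz and Higson \cite{CH}. For functions with non-compact range, there may be no such block independent of $z$ (see the end of Section \ref{sec:corner}). Our main technical result provides a block that depends holomorphically on $z$.

\begin{Thm}\label{Thm:corner}
Let $\A=H^\infty(\Omega,M)$, where $\Omega$ is a finite Riemann surface and $M$ is a properly infinite von Neumann algebra. For every finite set $\F\subset\A$ and every $\eps>0$ there are $x_1,x_2,y_1,y_2\in\A$, of norm at most $\sqrt3$, such that
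\begin{equation}\label{eq:xy}
 y_1x_1=y_2x_2=1,\qquad y_1x_2=y_2x_1=0,
\end{equation}
and $\norm{y_2Tx_1}\le\eps$ for all $T\in\F$.
\end{Thm}

The elements $x_i$, $y_i$ are built from a holomorphic partition of unity. Scalar constructions of this kind go back to Havin's lemma \cite{Hav}, which Wojtaszczyk \cite{Woj} applied to projections in $H^\infty$. Non-commutative peak functions were constructed by Ueda \cite{Ue}. To get bounds in the operator norm, we use an estimate for fractional powers of accretive operators in the spirit of Kato \cite{Ka}.

The same method gives three further results.

\sub{Products of exponentials.}
In a connected group $\GL(\A)$ every element is a finite product of exponentials. Here the number of factors is bounded.

\begin{Thm}\label{Thm:exp}
Let $\A$ be as in Theorem \ref{Thm:corner}. Every $T\in\GL(\A)$ is a product $e^{a_1}\cdots e^{a_6}$ with $a_j\in\A$. The norms of the $a_j$ are bounded in terms of $\norm T$ and $\norm{T\inv}$ only.
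\end{Thm}

\sub{Interpolation by invertible functions.}
Treil \cite{Tr92} proved that $H^\infty(\DD,\C)$ has stable rank one: a function which is invertible modulo $f$ is congruent modulo $f$ to an invertible function. We obtain an analogue for operator-valued functions.

\begin{Thm}\label{Thm:lift}
Let $\A$ be as in Theorem \ref{Thm:corner} and $f\in H^\infty(\Omega,\C)$. Suppose that $S,T\in\A$ and that both $ST-1$ and $TS-1$ lie in $f\A$. Then $T+fR$ is invertible for some $R\in\A$. One can choose $R$ so that the norms of $T+fR$ and of its inverse are bounded in terms of $\norm S$ and $\norm T$ only.
\end{Thm}

For example, let $(z_n)$ be any sequence of distinct points of $\DD$ satisfying the Blaschke condition, and let $T_n\in\B(H)$ be invertible. If each of the problems $T(z_n)=T_n$ and $S(z_n)=T_n\inv$ has a bounded holomorphic solution, then the first one has a solution with bounded inverse.

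\sub{Idempotents and left invertible functions.}
Let $\Idem$ be the space of idempotents $P\in H^\infty(\DD,\B(H))$ such that $P(0)$ has infinite rank and corank. For a separable Hilbert space $E$, let $\Left$ be the space of those $F\in H^\infty(\DD,\B(E,H))$ which have a bounded holomorphic left inverse and for which $F(0)E$ has infinite codimension. Both spaces carry the norm topology.

\begin{Thm}\label{Thm:PL}
The spaces $\Idem$ and $\Left$ are contractible.
\end{Thm}

Our proof of Theorem \ref{Thm:corner} uses harmonic conjugation and is tied to one complex variable. We do not know whether Theorem \ref{Thm:BH} holds for the polydisc or the ball.

\section{Preliminaries}\label{sec:prel}

Throughout, $\Omega$ is a finite Riemann surface and $M$ is a von Neumann algebra acting on a Hilbert space, whose vectors are denoted by $\xi,\eta$. Inequalities between $M$-valued functions are understood pointwise.

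\sub{Two standard facts.}
A locally bounded function $F\colon\Omega\to M$ is holomorphic (resp.\ harmonic) in norm as soon as all the functions $\bra{F(z)\xi,\eta}$ are holomorphic (resp.\ harmonic). In particular, both properties pass to pointwise weak limits of uniformly bounded sequences.

An open subset of a Banach space, or a retract of such a subset, is an absolute neighborhood retract. Such a space is contractible if it is path connected and all its homotopy groups vanish \cite{Pal}.

\sub{Infinite repeats.}
If $M$ is properly infinite, then it contains isometries $s_1,s_2,\ldots$ with orthogonal ranges such that $\sum_m s_ms_m^*=1$ strongly \cite[Chapter V]{Tak}. We fix such isometries. They identify $M$ with $M\mathbin{\bar\otimes}\B(\ell^2)$. The two tensor factors give unital $*$-homomorphisms with commuting ranges,
\[
 \Delta\colon M\to M,\quad \Delta(a)=\sum_m s_mas_m^*,\qquad
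 \iota\colon\B(\ell^2)\to M,\quad \iota(b)=\sum_{m,n}b_{mn}s_ms_n^*.
\]
Applied pointwise, $\Delta$ is an isometric endomorphism of $H^\infty(\Omega,M)$.

\sub{Accretive operators.}
A bounded operator $A$ is \emph{accretive} if $\re A=(A+A^*)/2\ge0$. The inverse of an invertible accretive operator is accretive. If $\re A\ge1$, then the spectrum of $A$ lies in the half-plane $\re\lambda\ge1$. The powers $A^t$, $t\in\C$, are then defined using the principal branch of the logarithm.

\begin{lem}\label{lem:acc}
Let $\re A\ge1$, $p=A^{1/4}$, and $q=A^{1/2}$. Then
\[
 (\re A)^{1/2}\le\re q\qquad\text{and}\qquad \tfrac13\,p^*p\le\re q\le3\,p^*p .
\]
\end{lem}

\begin{proof}
The formula
\[
 A^{-\beta}=\frac{\sin\pi\beta}{\pi}\int_0^\infty\lambda^{-\beta}(\lambda+A)\inv\,d\lambda,\qquad 0<\beta<1,
\]
shows that $A^{-\beta}$ is accretive. Passing to inverses, we see that $A^\beta$ is accretive for all $\beta\in[-1,1]$. In particular, $\re q\ge0$. Moreover,
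\[
 \re A=(\re q)^2-(\im q)^2\le(\re q)^2 .
\]
Since the square root is operator monotone, the first inequality follows.

Fix a vector $\xi$ and consider the entire function
\[
 \psi(t)=\bra{(A^*)^{-t}A^t\xi,\xi}=\bra{A^{2\re t}\eta_t,\eta_t},\qquad\text{where }\eta_t=A^{-\bar t}\xi .
\]
Its real part is non-negative in the strip $|\re t|<1/2$, and $\psi(0)=\norm\xi^2$. The map $t\mapsto\tan(\pi t/2)$ takes this strip conformally onto $\DD$, fixes $0$, and takes $1/4$ to $\tan(\pi/8)<1/2$. By Harnack's inequality,
\[
 \tfrac13\norm\xi^2\le\re\psi(1/4)\le3\norm\xi^2 .
\]
For $\xi=p\eta$ we have $\psi(1/4)=\bra{q\eta,\eta}$, which gives the remaining inequalities.
\end{proof}

\sub{Rotations.}
Let $u,v$ be elements of a unital Banach algebra such that
\begin{equation}\label{eq:uv}
 u^2=v^2=0,\qquad uvu=u,\qquad vuv=v .
\end{equation}
Then $P=uv+vu$ is an idempotent, $(u-v)^2=-P$, and $(u-v)P=u-v$. For $J=\frac\pi2(u-v)$ it follows that $e^{\pm J}=1-P\pm(u-v)$. Hence
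\begin{equation}\label{eq:rot}
 e^{J}\,vu=u,\qquad vu\,e^{-J}=v .
\end{equation}
In particular, suppose that $yx=y'x'=1$ and $yx'=y'x=0$. Then $u=x'y$ and $v=xy'$ satisfy \eqref{eq:uv}, and $vux=x$. Therefore
\begin{equation}\label{eq:rot2}
 e^Jx=x'\qquad\text{for}\quad J=\tfrac\pi2(x'y-xy').
\end{equation}

\section{Peak functions and proof of Theorem \ref{Thm:corner}}\label{sec:corner}

The plan is as follows. Write $T$ as an infinite matrix with entries $s_m^*Ts_n$. The far tail of a fixed row or column need not be uniformly small, but it has a harmonic majorant which is small in the strong topology. Multiplying the row and the column by a function $r$, which is strongly close to $1$, makes their tails uniformly small. The function $r$ need not have a bounded inverse. The part $g^2=1-r^2$ which is lost is passed to a later row and column, where the procedure is repeated.

\sub{Holomorphic majorants.}
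The holomorphic functions in the next lemma are allowed to be unbounded.

\begin{lem}\label{lem:maj}
Let $w_m\colon\Omega\to M$, $m\ge1$, be norm continuous functions such that $w_m\ge0$ and $\sum_mw_m\le C$ for a constant $C$. Suppose that all the functions $\bra{w_m(z)\xi,\xi}$ are subharmonic. Then there are holomorphic functions $k_n\colon\Omega\to M$ such that
\[
 \re k_n\ge\sum_{m\ge n}w_m,
\]
and $k_n(z)\to0$ strongly for every $z\in\Omega$.
\end{lem}

\begin{proof}
Exhaust $\Omega$ by an increasing sequence of relatively compact domains $\Omega_l$ with smooth boundaries. The Poisson integrals of $w_m$ over $\partial\Omega_l$ dominate $w_m$, increase with $l$, and are bounded by $C$. They converge strongly to a harmonic function $h_m\colon\Omega\to M$ with $h_m\ge w_m$. Since the Poisson integral is additive and positive, $\sum_mh_m\le C$. The harmonic functions $U_n=\sum_{m\ge n}h_m$ therefore satisfy
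\[
 \sum_{m\ge n}w_m\le U_n\le C,\qquad U_n(z)\to0\ \text{ strongly for every }z .
\]

We now pass from harmonic to holomorphic functions. Fix $z_0\in\Omega$ and a basis $\gamma_1,\dots,\gamma_d$ of $H_1(\Omega,\mathbb Z)$. For a harmonic function $h$, put $\pi_l(h)=\int_{\gamma_l}{*dh}$.

There are bounded real harmonic functions $u_l$ on $\Omega$ with $\pi_m(u_l)=\delta_{lm}$. Indeed, attaching a collar to $\Omega$ gives a non-compact surface $\Omega'\supset\overline\Omega$ with the same homology. By the Behnke--Stein theorem \cite[Theorem 28.6]{For}, a non-compact Riemann surface carries a holomorphic $1$-form with any prescribed periods. Take a form $\alpha_l$ on $\Omega'$ with $\int_{\gamma_m}\alpha_l=i\delta_{lm}$, and put $u_l(z)=\re\int_{z_0}^z\alpha_l$. For the disc $d=0$, and this step is not needed.

If $h$ is a non-negative scalar harmonic function, then by Harnack's inequality $h$ and $dh$ are bounded on each compact set by a constant times $h(z_0)$. Hence there is a constant $c$, independent of $h$, such that $\sum_l|\pi_l(h)|\sup|u_l|\le c\,h(z_0)$. For a harmonic function $h$ with real or self-adjoint values, define
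\[
 \tilde h=h-\sum_l\pi_l(h)u_l+c\,h(z_0),\qquad
 (\Lambda h)(z)=\tilde h(z)+i\int_{z_0}^z{*d\tilde h}.
\]
The form $*d\tilde h$ has no periods, so $\Lambda h$ is a single-valued holomorphic function. For scalar $h\ge0$ we have
\[
 \re\Lambda h\ge h\qquad\text{and}\qquad|\Lambda h(z)|\le\kappa(z)\,h(z_0),
\]
where $\kappa(z)$ does not depend on $h$.

Put $k_n=\Lambda U_n$. Applying the last inequalities to $h=\bra{U_n\xi,\xi}$, we get $\re k_n\ge U_n$. We also see that $\re k_n(z)$ and $\im k_n(z)$ lie between $\pm\kappa(z)U_n(z_0)$. For self-adjoint operators, $-b\le a\le b$ implies $\norm{a\xi}^2\le\norm b\bra{b\xi,\xi}$. Therefore
\[
 \norm{k_n(z)\xi}\le2\kappa(z)\,C^{1/2}\bra{U_n(z_0)\xi,\xi}^{1/2}\to0 .\qedhere
\]
\end{proof}

\sub{Peak functions.}
The next lemma turns a majorant into a partition of unity with two terms.

\begin{lem}\label{lem:peak}
Let $k\colon\Omega\to M$ be holomorphic with $\re k\ge0$. Then there are $r,g\in H^\infty(\Omega,M)$ with the following properties at every point of $\Omega$.
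\begin{enumerate}
\item[\rm(a)] $r^2+g^2=1$.
\item[\rm(b)] $r^*r\le3(1-g^*g)$ and $rr^*\le3(1-gg^*)$. In particular, $\norm g\le1$.
\item[\rm(c)] $\norm{g\xi}\le\norm{k\xi}$ for every $\xi$.
\item[\rm(d)] Let $c$ be a contraction and $K>0$. If $K^2c^*c\le\re k$, then $\norm{cr}^2\le12/K$. If $K^2cc^*\le\re k$, then $\norm{rc}^2\le12/K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p=(1+k)^{1/4}$ and $q=p^2$. These functions are holomorphic. By Lemma \ref{lem:acc}, $\re q\ge1$, so $\norm{(q+1)\inv}\le1/2$. Define
\[
 r=2p(q+1)\inv,\qquad g=(q-1)(q+1)\inv .
\]
Property (a) is the identity $4q+(q-1)^2=(q+1)^2$. Property (c) follows from $g=(q+1)^{-2}k$.

Replacing the operator $k(z)$ by its adjoint replaces $r(z)$ and $g(z)$ by their adjoints. So it suffices to prove the first halves of (b) and (d). By Lemma \ref{lem:acc},
\[
 1-g^*g=4(q^*+1)\inv(\re q)(q+1)\inv\ge\tfrac43(q^*+1)\inv p^*p\,(q+1)\inv=\tfrac13r^*r .
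\]
This proves (b) and shows that $r$ and $g$ are bounded.

If $\norm c\le1$ and $K^2c^*c\le\re k$, then the same lemma gives
\[
 c^*c\le(c^*c)^{1/2}\le K\inv(1+\re k)^{1/2}\le K\inv\re q\le3K\inv p^*p .
\]
Since $pr=1+g$ has norm at most $2$, we obtain $\norm{cr}^2\le12/K$.
\end{proof}

\sub{Proof of Theorem \ref{Thm:corner}.}
After rescaling we may assume that $\norm T\le1$ for all $T\in\F$. Let $z_1,z_2,\ldots$ be a dense sequence in $\Omega$. Suppose first that $M$ acts on a separable Hilbert space, and let $\xi_1,\xi_2,\ldots$ be a dense sequence of vectors. Put
\[
 Q_n=\sum_{m\ge n}s_ms_m^*,\qquad \eps_i=2^{-i-1}\eps,\qquad K_i=12/\eps_i^2 .
\]

We construct integers $1=n_1<n_2<\cdots$ and pairs $(r_i,g_i)$ satisfying (a) and (b) of Lemma \ref{lem:peak}. Write $v_i=s_{n_i}$. Odd and even indices will give two separate partitions of unity, so we define contractions $G_i,G_i'\in\A$ by
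\[
 G_1=G_2=G_1'=G_2'=1,\qquad G_{i+2}=g_iG_i,\qquad G'_{i+2}=G'_ig_i .
\]
We require that
\begin{gather}
 \norm{Q_{n_{i+1}}Tv_ir_i}\le\eps_i\quad\text{and}\quad\norm{r_iv_i^*TQ_{n_{i+1}}}\le\eps_i\qquad\text{for }T\in\F,\label{eq:tail}\\
 \norm{G_{i+2}(z_l)\xi_m}\le1/i\qquad\text{for }l,m\le i.\label{eq:G}
\end{gather}

Suppose that $n_1,\dots,n_i$ and the pairs with indices less than $i$ have been chosen. Then $v_i$ and $G_i$ are known. Consider the functions
\[
 w_m=K_i^2\sum_{T\in\F}\bigl(v_i^*T^*s_ms_m^*Tv_i+v_i^*Ts_ms_m^*T^*v_i\bigr).
\]
Their sum over $m$ is at most $2K_i^2|\F|$. Each $\bra{w_m\xi,\xi}$ is a sum of squared norms of holomorphic or antiholomorphic vector functions, so it is subharmonic. Let $k_n$ be the functions given by Lemma \ref{lem:maj}. Choose $n_{i+1}>n_i$ so large that $k=k_{n_{i+1}}$ satisfies
\[
 \norm{k(z_l)G_i(z_l)\xi_m}\le1/i\qquad\text{for }l,m\le i,
\]
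and let $(r_i,g_i)$ be the pair given by Lemma \ref{lem:peak} for this $k$. Property (c) gives \eqref{eq:G}. Property (d), applied to $c=Q_{n_{i+1}}Tv_i$ and to $c=v_i^*TQ_{n_{i+1}}$, gives \eqref{eq:tail}. This completes the inductive step.

For $a=1,2$ define
\begin{equation}\label{eq:def}
 x_a=\sum_{i\equiv a}v_ir_iG_i,\qquad y_a=\sum_{i\equiv a}G_i'r_iv_i^*,
\end{equation}
where the congruences are modulo $2$. Let $x_a^N$ and $y_a^N$ be the partial sums over $i\le N$. The isometries $v_i$ have orthogonal ranges. Hence, by (b),
\[
 \norm{x_a^N\xi}^2=\sum_{i\equiv a,\ i\le N}\norm{r_iG_i\xi}^2
 \le3\sum_{i\equiv a}\bigl(\norm{G_i\xi}^2-\norm{G_{i+2}\xi}^2\bigr)\le3\norm\xi^2
\]
at every point of $\Omega$. The second half of (b) gives the same estimate for $(y_a^N)^*$. Thus $x_a^N$ and $(y_a^N)^*$ converge strongly at every point, and \eqref{eq:def} defines elements of $\A$ of norm at most $\sqrt3$. Moreover, $y_a^NSx_b^N\to y_aSx_b$ pointwise weakly for every $S\in\A$.

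Let us check \eqref{eq:xy}. Orthogonality of the ranges gives $y_ax_b=0$ for $a\ne b$. For $N\equiv a$, property (a) gives a telescoping sum:
\[
 y_a^Nx_a^N=\sum_{i\equiv a,\ i\le N}G_i'(1-g_i^2)G_i=1-G'_{N+2}G_{N+2}.
\]
By \eqref{eq:G}, the right-hand side tends strongly to $1$ at every point $z_l$. So $y_ax_a=1$ on a dense subset of $\Omega$, and hence everywhere.

Now let $T\in\F$. The product $y_2^NTx_1^N$ is a double sum over even $i$ and odd $j$. Group its terms according to the smaller of the two indices:
\[
 y_2^NTx_1^N=\sum_{j\text{ odd},\ j\le N}y_2^N\,(Q_{n_{j+1}}Tv_jr_j)\,G_j
 +\sum_{i\text{ even},\ i\le N}G_i'\,(r_iv_i^*TQ_{n_{i+1}})\,x_1^N .
\]
By \eqref{eq:tail}, its norm is at most $\sqrt3\sum_i\eps_i<\eps$. Therefore $\norm{y_2Tx_1}\le\eps$.

It remains to remove the separability assumption. Let $M_0\subset M$ be the von Neumann algebra generated by the $s_m$ and the operators $T(z_l)$, $T\in\F$. It is countably generated and contains all values of the functions from $\F$. Choose a maximal family of non-zero cyclic subspaces $\overline{M_0\eta_\alpha}$ whose central supports $c_\alpha\in M_0$ are pairwise orthogonal. Then $\sum_\alpha c_\alpha=1$. Each algebra $M_0c_\alpha$ is properly infinite and acts faithfully on the separable space $\overline{M_0\eta_\alpha}$. Apply the construction above to $\F c_\alpha$ for every $\alpha$. All the bounds are independent of $\alpha$, so the direct sums of the resulting elements have the required properties. \qed

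\begin{rem*}
The elements in Theorem \ref{Thm:corner} cannot in general be constant. Let $(z_n)$ be an interpolating sequence in $\DD$. By P.~Beurling's theorem \cite[Theorem VII.2.1]{Gar}, there are holomorphic functions $f_n$ with $f_n(z_m)=\delta_{nm}$ and $\sup\sum_n|f_n|<\infty$. Let $(b_n)$ be weakly dense in the unit ball of $\B(H)$, and put $T=\sum_nf_nb_n$. If $x_1$ and $y_2$ are constant, then $\norm{y_2Tx_1}\ge\norm{y_2}\norm{x_1}$. This is at least $1/3$ by \eqref{eq:xy} and the bounds on $x_2$ and $y_1$.
\end{rem*}

\section{Proofs of Theorems \ref{Thm:BH}, \ref{Thm:M}, and \ref{Thm:exp}}

\sub{Factorization of elements with a small corner.}
The next proposition follows the classical scheme of rotations and an infinite swindle \cite{Kui,Mit,CH}. We state it for quotient algebras, as required for Theorem \ref{Thm:lift}. In this section only the case $I=0$ is used.

\begin{prop}\label{prop:six}
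Let $\A$ be as in Theorem \ref{Thm:corner}, and let $I\ne\A$ be a closed two-sided ideal with $\Delta(I)\subset I$. Let $x_1,x_2,y_1,y_2\in\A/I$ have norm at most $\sqrt3$ and satisfy \eqref{eq:xy}. Put
\[
 W=\{\,T\in\GL(\A/I)\mid\norm{T\inv}\cdot\norm{y_2Tx_1}<1/6\,\}.
\]
Then there are continuous maps $a_1,\dots,a_6\colon W\to\A/I$ such that
\[
 T=e^{a_1(T)}\cdots e^{a_6(T)}\qquad\text{for all }T\in W.
\]
The norms of the $a_j(T)$ are bounded in terms of $\norm T$ and $\norm{T\inv}$ only.
\end{prop}

\begin{proof}
We keep the notation $s_1$, $\iota$, $\Delta$ for the objects induced in $\A/I$.

\emph{Step 1: removing the corner.}
The element $c=T\inv x_2(y_2Tx_1)y_1$ has norm less than $1/2$. Hence $T_1=T(1-c)$ is invertible, and
\[
 y_2T_1x_1=0,\qquad T=T_1e^{a_6},\quad\text{where }a_6=-\log(1-c).
\]

\emph{Step 2: two rotations.}
Put $x=T_1x_1$ and $y=y_1T_1\inv(1-x_2y_2)$. Then $y_2x=0$, $yx_2=0$, and $yx=1$. Let
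\[
 a_1=-\tfrac\pi2(x_2y-xy_2),\qquad a_2=-\tfrac\pi2(x_1y_2-x_2y_1).
\]
By \eqref{eq:rot2}, $e^{-a_1}x=x_2$ and $e^{-a_2}x_2=x_1$. So $T_2=e^{-a_2}e^{-a_1}T_1$ satisfies $T_2x_1=x_1$.

\emph{Step 3: passing to a block diagonal element.}
Let $P=x_1y_1$. It is an idempotent, and $T_2P=P$. Put $a_5=PT_2(1-P)$, so that $a_5^2=0$. The invertible element $S=T_2e^{-a_5}=T_2-a_5$ satisfies $SP=PS=P$. In other words,
\[
 S-1=(1-P)(S-1)(1-P).
\]
We now have $T=e^{a_1}e^{a_2}Se^{a_5}e^{a_6}$, and it remains to write $S$ as a product of two exponentials.

\emph{Step 4: the swindle.}
The elements $u=x_1s_1(1-P)$ and $v=(1-P)s_1^*y_1$ satisfy \eqref{eq:uv}, and $vu=1-P$. Let $R=\exp\bigl(\frac\pi2(u-v)\bigr)$. By \eqref{eq:rot},
\begin{equation}\label{eq:RSR}
 RSR\inv=1+u(S-1)v=1+x_1s_1(S-1)s_1^*y_1 .
\end{equation}
Let $p$ and $p'$ be the sums of the projections $s_ms_m^*$ over all odd $m$ and over all odd $m\ge3$, respectively. They are the images under $\iota$ of two projections of infinite rank and corank in $\B(\ell^2)$. Hence $e^{J}pe^{-J}=p'$ for some $J\in\iota(\B(\ell^2))$ with $\norm J\le\pi$.

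The element $\Delta(S)$ commutes with $p$, $p'$, and $J$. So $D=\Delta(S)p+1-p$ is invertible, and $e^JD\inv e^{-J}=\Delta(S)\inv p'+1-p'$. Since $p-p'=s_1s_1^*$, we obtain
\begin{equation}\label{eq:comm}
 1+s_1(S-1)s_1^*=D\,e^JD\inv e^{-J}=e^{DJD\inv}e^{-J}.
\end{equation}
The map $b\mapsto1+x_1(b-1)y_1$ is multiplicative and takes $e^a$ to $e^{x_1ay_1}$. Applying it to \eqref{eq:comm} and using \eqref{eq:RSR}, we get $S=e^{a_3}e^{a_4}$, where
\[
 a_3=R\inv x_1DJD\inv y_1R,\qquad a_4=-R\inv x_1Jy_1R .
\]

All these formulas depend continuously on $T$. At each step, the norms of the new elements and of the inverses used are bounded in terms of $\norm T$ and $\norm{T\inv}$.
\end{proof}

\sub{Proof of Theorem \ref{Thm:exp}.}
Apply Theorem \ref{Thm:corner} with $\F=\{T\}$ and $\eps=1/(7\norm{T\inv})$, and then Proposition \ref{prop:six} with $I=0$. \qed

\sub{Proof of Theorems \ref{Thm:BH} and \ref{Thm:M}.}
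Let $\A=H^\infty(\Omega,M)$, and suppose first that $M$ is properly infinite. Let $X$ be a non-empty compact subset of $\GL(\A)$. Put $L=\max_{T\in X}\norm{T\inv}$ and $\eps=1/(25L)$. Apply Theorem \ref{Thm:corner} to this $\eps$ and a finite $\eps$-net of $X$. For every $T\in X$ we obtain
\[
 \norm{y_2Tx_1}\le\eps+3\eps<1/(6L).
\]
So $X$ lies in the set $W$ of Proposition \ref{prop:six}. The formula
\[
 (T,t)\mapsto e^{ta_1(T)}\cdots e^{ta_6(T)},\qquad0\le t\le1,
\]
is a homotopy between the constant map $1$ and the inclusion $X\to\GL(\A)$. It follows that $\GL(\A)$ is path connected and all its homotopy groups vanish. Being open in $\A$, it is contractible. The case $\Omega=\DD$, $M=\B(H)$ is Theorem \ref{Thm:BH}.

Suppose now that $M$ is not properly infinite. Then it has a tracial state $\tau$, and the standard determinant argument applies. Take a non-constant holomorphic function $\varphi$ on a connected neighborhood of $\overline\Omega$. Multiplying it by a constant, we may assume that $|\varphi|<1$ on $\Omega$ and $\varphi=1$ at some boundary point. The function $f=\log(1-\varphi)$ is unbounded on $\Omega$, while $|\im f|\le\pi/2$. So the elements $T_t=e^{itf}\cdot1$, $t\in\mathbb R$, form a subgroup of $\GL(\A)$.

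If $T_t$ lies in the identity component, then $T_t=e^{a_1}\cdots e^{a_n}$ for some $a_j\in\A$. The $1$-form $\tau(T\inv dT)$ is additive with respect to products, and equals $d\tau(a)$ for $T=e^a$. Hence the function $itf-\sum_j\tau(a_j)$ is constant. Since $f$ is unbounded, $t=0$. Thus the elements $T_t$ lie in pairwise different components. \qed

\section{Applications}

\sub{Proof of Theorem \ref{Thm:lift}.}
Let $I$ be the closure of the two-sided ideal $f\A$. Since $\Delta(fa)=f\Delta(a)$, we have $\Delta(I)\subset I$. We first find $T'\in\GL(\A)$ with $T'-T\in I$. If $I=\A$, take $T'=1$.

Otherwise, the image of $T$ in $\A/I$ is invertible, and its inverse has norm at most $\norm S$. Apply Theorem \ref{Thm:corner} in $\A$ with $\F=\{T\}$ and $\eps=1/(7\norm S)$; that theorem does not require $T$ to be invertible. Passing to the quotient and using Proposition \ref{prop:six}, we write the image of $T$ as $e^{a_1}\cdots e^{a_6}$. Lift each $a_j$ to $b_j\in\A$ with $\norm{b_j}\le\norm{a_j}+1$, and put $T'=e^{b_1}\cdots e^{b_6}$.

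In both cases $T'$ and its inverse have norm at most a constant $C\ge1$ depending only on $\norm S$ and $\norm T$. Choose $R\in\A$ with $\norm{T'-T-fR}\le1/(2C)$. Then $T+fR$ is invertible, and both it and its inverse have norm at most $2C$. \qed

\sub{Proof of Theorem \ref{Thm:PL}.}
We use two classical facts about the Hardy spaces $H^2(E)$ of $E$-valued functions on $\DD$ \cite[Section V.3]{SNF}. First, a bounded operator $H^2(E)\to H^2(E')$ which intertwines the shifts is multiplication by an element of $H^\infty(\DD,\B(E,E'))$. In particular, if multiplication by a bounded holomorphic function is bijective, then this function has a bounded holomorphic inverse. Second, by the Beurling--Lax--Halmos theorem, every closed shift invariant subspace of $H^2(H)$ has the form $\Theta H^2(E')$, where multiplication by $\Theta$ is an isometry.

The group $G=\GL(H^\infty(\DD,\B(H)))$ acts on $\Idem$ by conjugation and on $\Left$ by left multiplication. We show that both actions are transitive, have local sections, and have contractible stabilizers.

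Fix a constant orthogonal projection $P_0\in\Idem$. For $P\in\Idem$ write
\[
 PH^2(H)=\Theta_1H^2(E_1),\qquad(1-P)H^2(H)=\Theta_2H^2(E_2).
\]
Multiplication by $\Theta=(\Theta_1,\Theta_2)$ is a bijection $H^2(E_1\oplus E_2)\to H^2(H)$. So $\Theta$ is invertible, and $\Theta\inv P\Theta$ is the projection onto $E_1$. Evaluating at $0$, we see that $E_1$ and $E_2$ are separable and infinite-dimensional. Hence $P$ lies in the orbit of $P_0$. For an idempotent $Q$ close to $P$, the element $QP+(1-Q)(1-P)$ is invertible and conjugates $P$ to $Q$. This gives local sections. The stabilizer of $P_0$ is isomorphic to $G\times G$, which is contractible by Theorem \ref{Thm:BH}.

Next, fix a constant isometry $V\in\Left$. Let $F\in\Left$ have a left inverse $F'$, and write $(1-FF')H^2(H)=\Theta_2H^2(E_2)$. As before, $(F,\Theta_2)$ is invertible, and $E_2$ is separable and infinite-dimensional. Hence $F$ lies in the orbit of $V$. For $F_1$ close to $F$, the element $1+(F_1-F)F'$ is invertible and takes $F$ to $F_1$. This gives local sections. With respect to the decomposition $H=VE\oplus(VE)^\perp$, the stabilizer of $V$ consists of the matrices $\left(\begin{smallmatrix}1&b\\0&d\end{smallmatrix}\right)$ with $b$ arbitrary and $d$ invertible. It is contractible by Theorem \ref{Thm:BH}.

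Thus $G\to\Idem$ and $G\to\Left$ are locally trivial bundles with contractible total space and contractible fibers. So $\Idem$ and $\Left$ are path connected and their homotopy groups vanish. The formulas for the local sections show that $\Left$ is open in $H^\infty(\DD,\B(E,H))$ and that $\Idem$ is open in the set of all idempotents. The Riesz projection therefore retracts a neighborhood of $\Idem$ onto $\Idem$. Both spaces are absolute neighborhood retracts, and hence are contractible. \qed

\begin{thebibliography}{RRT}

\bibitem[Br1]{Br13} A.~Brudnyi, \emph{Holomorphic Banach vector bundles on the maximal ideal space of $H^\infty$ and the operator corona problem of Sz.-Nagy}, Adv. Math. 232 (2013), 121--141.

\bibitem[Br2]{Br17} A.~Brudnyi, \emph{Oka principle on the maximal ideal space of $H^\infty$}, arXiv:1707.01482.

\bibitem[Bu]{Bun} L.~Bungart, \emph{On analytic fiber bundles I. Holomorphic fiber bundles with infinite dimensional fibers}, Topology 7 (1968), 55--68.

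\bibitem[CH]{CH} J.~Cuntz and N.~Higson, \emph{Kuiper's theorem for Hilbert modules}, Contemp. Math. 62 (1987), 429--435.

\bibitem[DO]{DO} K.~R.~Davidson and J.~L.~Orr, \emph{The invertibles are connected in infinite multiplicity nest algebras}, Bull. London Math. Soc. 27 (1995), 155--161.

\bibitem[Fo]{For} O.~Forster, \emph{Lectures on Riemann surfaces}, Springer, 1981.

\bibitem[Ga]{Gar} J.~B.~Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem[Ha]{Hav} V.~P.~Havin, \emph{Weak completeness of the space $L^1/H^1_0$}, Vestnik Leningrad. Univ. 13 (1973), 77--81.

\bibitem[Ka]{Ka} T.~Kato, \emph{Fractional powers of dissipative operators}, J. Math. Soc. Japan 13 (1961), 246--274.

\bibitem[Ku]{Kui} N.~H.~Kuiper, \emph{The homotopy type of the unitary group of Hilbert space}, Topology 3 (1965), 19--30.

\bibitem[Mi]{Mit} B.~S.~Mityagin, \emph{The homotopy structure of the linear group of a Banach space}, Russian Math. Surveys 25 (1970), no.~5, 59--103.

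\bibitem[Pa]{Pal} R.~S.~Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology 5 (1966), 1--16.

\bibitem[RRT]{RRT} A.~G.~Ravnanger, M.~R{\o}rdam, and R.~Toyota, \emph{Proper infiniteness does not imply $K_1$-injectivity}, arXiv:2612.11305.

\bibitem[SF]{SNF} B.~Sz.-Nagy and C.~Foias, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, 1970.

\bibitem[Ta]{Tak} M.~Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\bibitem[Tr1]{Tr89} S.~Treil, \emph{Angles between coinvariant subspaces and an operator corona problem. A question of Sz\H{o}kefalvi-Nagy}, Soviet Math. Dokl. 38 (1989), 394--399.

\bibitem[Tr2]{Tr92} S.~Treil, \emph{The stable rank of the algebra $H^\infty$ equals $1$}, J. Funct. Anal. 109 (1992), 130--154.

\bibitem[Ue]{Ue} Y.~Ueda, \emph{On peak phenomena for non-commutative $H^\infty$}, Math. Ann. 343 (2009), 421--429.

\bibitem[Wo]{Woj} P.~Wojtaszczyk, \emph{On projections in spaces of bounded analytic functions with applications}, Studia Math. 65 (1979), 147--173.

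\end{thebibliography}

\end{document}
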